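\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcounter{contador}
\newtheorem{propo}[contador]{Proposition}
\newtheorem{teo}[contador]{Theorem}
\newtheorem{lem}[contador]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Int}{\mathrm{Int}(\triangle)}

\title{Periodic orbits of all periods of a Lotka-Volterra map\\
via a hyperbolic distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine and locate all the periodic orbits of the map
$T(x,y)=(x(4-x-y),xy)$ in the interior of its invariant triangle. This
extends to every period the exact counts obtained by Gasull and Ma\~nosa for
periods 5 and 6. The interior orbits are in one-to-one correspondence with the
cycles of $x\mapsto x(4-x)$ whose points have product smaller than 1, and all
of them are repelling. The number of those with minimal period $n$ is
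asymptotic to $2^{n-1}/n$. We also prove that the periodic points are dense in
the triangle, that $T$ is topologically mixing there, and that almost every
orbit is dense.
\end{abstract}

\section{Introduction and main results}

To count the periodic orbits of a map one has to show that certain orbits
exist and that there are no others. Fixed point theorems help with the first
task. For polynomial maps the second one can be done by elimination, but only
one period at a time, and with polynomials whose degrees typically grow
exponentially. A good example is the Lotka-Volterra type map
\begin{equation}\label{E-T}
T(x,y)=\big(x(4-x-y),\,xy\big)
\end{equation}
on the invariant triangle $\triangle=\{x\ge0,\ y\ge0,\ x+y\le4\}$. Combining
resultants, Sturm sequences and the Poincar\'e-Miranda theorem, A.~Gasull and
V.~Ma\~nosa proved in \cite[Thm.~5]{GM} that $\Int$ contains exactly two orbits
of minimal period 5 and exactly three of minimal period 6. The second case
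already involves two equations of degree 63.

In this work we solve the same problem for all periods at once. Elimination is
replaced by an identity that compares two orbits. To state it, we attach to
each $p=(x,y)\in\triangle$ a third coordinate $z=4-x-y$, so that $T$ becomes
\[
(x,y,z)\longmapsto\big(xz,\;xy,\;(x-2)^2\big).
\]
Throughout the paper $x_j,y_j,z_j$ are the coordinates of $p_j=T^j(p)$, and
primes refer to a second point $p'$. Set
\begin{equation}\label{E-E}
E(p,p'):=4-\sqrt{xx'}-\sqrt{zz'}
=\frac{(\sqrt x-\sqrt{x'})^2+(\sqrt z-\sqrt{z'})^2+y+y'}{2}.
\end{equation}

\begin{propo}\label{P-id}
If $p,p'\in\triangle$ and $(x-2)(x'-2)\ge0$, then
\[
E\big(T(p),T(p')\big)=\sqrt{xx'}\,E(p,p')+2\big(\sqrt x-\sqrt{x'}\big)^2 .
\]
\end{propo}

\begin{proof}
The left-hand side is $4-\sqrt{xx'zz'}-(x-2)(x'-2)$. Hence both sides are
equal to $2x+2x'-xx'-\sqrt{xx'zz'}$.
\end{proof}

As we will see, the identity implies that the two inverse branches of $T$ do
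not increase a certain hyperbolic distance. All our results rest on it.

Section~\ref{S-all} contains the main result, Theorem~\ref{T-main}. For every
$n$ it gives the exact number of fixed points of $T^n$ in $\Int$, together
with their itineraries, their stability and a convergent scheme to compute
them. In Section~\ref{S-growth} we show that this number is asymptotic to
$2^{n-1}$ (Theorem~\ref{T-growth}). In Section~\ref{S-dense} we prove that
each open subset of $\triangle$ contains points of all sufficiently large
minimal periods, and that $T$ is topologically mixing and ergodic
(Theorem~\ref{T-dense}). Earlier work is discussed at the beginning of each
section. Our account of \cite{BE,Mali,S,Sw} relies on abstracts, later
quotations and recollection, and none of our proofs depends on these four
papers.

\section{Periodic orbits of arbitrary period}\label{S-all}

The map \eqref{E-T} is a form of the trace map of the Thue-Morse chain
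(\cite{AB}), and its study on $\triangle$ was proposed by
A.N.~Sharkovski\u{\i} in \cite{S}. Its interior orbits of period at most 4 were
determined in \cite{BGLL}, and those of periods 5 and 6 in \cite{GM}. The
closest result for general periods is due to P.~Mali\v{c}k\'y (\cite{Mali}):
each saddle periodic point on the side $y=0$ is accompanied by an interior
periodic point with the same itinerary. He deduced that all periods $n\ge4$
occur, obtained a lower estimate for the number of periodic points, and
excluded some itineraries. An exact count also requires the converse of his
theorem and the uniqueness of the interior point. As far as we know, both were
open. To the best of our recollection he conjectured them, so we claim only
their proofs.

We need some notation. The side $y=0$ is invariant, and $T$ acts on it as
$f(x)=x(4-x)$. The segment $x=2$ is mapped into the side $z=0$, this side into
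$x=0$, and the latter to the origin. So $\partial\triangle$ is forward
invariant, and each periodic orbit in $\triangle$ avoids $x=2$ and lies either
in $\Int$ or on $y=0$. The \emph{itinerary} of length $n$ of a point $p$ is
the word $w=w_0\ldots w_{n-1}$, where $w_j=0$ if $x_j<2$ and $w_j=1$ if
$x_j>2$.

The homeomorphism $h(\theta)=4\sin^2(\pi\theta/2)$ from $[0,1]$ to $[0,4]$
conjugates the tent map $\tau(\theta)=1-|1-2\theta|$ with $f$. The words of
length $n$ correspond to the $2^n$ dyadic intervals of length $2^{-n}$, and
$\tau^n$ maps each of these affinely onto $[0,1]$. Therefore, for each
$w\in\{0,1\}^n$ there is exactly one fixed point $c_w$ of $f^n$ with itinerary
$w$. These $2^n$ points are the numbers $4\sin^2(\pi r)$ with $r$ in
\[
\mathcal R_n=\Big\{\frac{k}{2^n-1}:0\le k<2^{n-1}\Big\}\cup
\Big\{\frac{k}{2^n+1}:1\le k\le 2^{n-1}\Big\}.
\]
We write $\Lambda_w=\prod_{j=0}^{n-1}f^j(c_w)$. This is the eigenvalue of
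$\mathrm DT^n(c_w,0)$ transversal to the side $y=0$.

Finally, the inverse branches of $T$ are
\[
G_i(x,y)=\Big(\xi_i,\frac{y}{\xi_i}\Big),\qquad
\xi_0=2-\sqrt z,\quad \xi_1=2+\sqrt z .
\]
Since $\xi_0\xi_1=x+y$, the third coordinate of $G_i(x,y)$ is $x/\xi_i$. The
map $G_1$ is continuous on $\triangle$, the map $G_0$ is continuous on
$\triangle\setminus\{(0,0)\}$, and both take values in $\triangle\cap\{x>0\}$.
They send $\triangle^+:=\triangle\cap\{y>0\}$ into itself, and they send $\Int$
diffeomorphically onto $\Int\cap\{x<2\}$ and $\Int\cap\{x>2\}$, for $i=0$ and
$i=1$ respectively. We put $G_w=G_{w_0}\circ\cdots\circ G_{w_{n-1}}$. Then
$T^n\circ G_w=\mathrm{id}$, and $G_w(p_n)=p$ whenever $p_n\in\Int$ and $p$ has
itinerary $w$.

\begin{teo}\label{T-main}
Let $n\ge1$ and $w\in\{0,1\}^n$.
\begin{enumerate}[(a)]
\item The map $T^n$ has a fixed point in $\Int$ with itinerary $w$ if and only
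if $\Lambda_w<1$. In this case the point is unique, and it has the same minimal
period as $c_w$. In particular, the number of fixed points of $T^n$ in $\Int$
is exactly
\[
N_n=\#\Big\{r\in\mathcal R_n:\ \prod_{j=0}^{n-1}\big|2\sin(2^j\pi r)\big|<1\Big\}.
\]
\item At this point both eigenvalues of $\mathrm DT^n$ have modulus greater
than $1$.
\item This point is the limit of the iterates $G_w^k(b)$, as $k\to\infty$, for
every $b\in\triangle^+$.
\end{enumerate}
\end{teo}

The ``if'' part of (a) is Mali\v{c}k\'y's theorem, and we include a short proof
of it to keep the paper self-contained. We begin with two lemmas. For
$p,p'\in\triangle^+$ define
\begin{equation}\label{E-H}
H(p,p'):=\frac{E(p,p')}{\sqrt{yy'}}
=1+\frac{(\sqrt x-\sqrt{x'})^2+(\sqrt y-\sqrt{y'})^2+(\sqrt z-\sqrt{z'})^2}
{2\sqrt{yy'}} .
\end{equation}
If moreover $xx'>0$ and $(x-2)(x'-2)\ge0$, Proposition~\ref{P-id} reads
\begin{equation}\label{E-mono}
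H\big(T(p),T(p')\big)=H(p,p')+\frac{2(\sqrt x-\sqrt{x'})^2}{\sqrt{xy\,x'y'}} .
\end{equation}

\begin{lem}\label{L-dist}
The formula $\cosh d=H$ defines a distance $d$ on $\triangle^+$, which induces
the usual topology and has compact closed balls. For $i=0,1$,
\[
d\big(G_i(p),G_i(p')\big)\le d(p,p')\qquad\mbox{and}\qquad
|\log y-\log y'|\le 2d(p,p').
\]
\end{lem}

\begin{proof}
The map $p\mapsto a=(\sqrt x/2,\sqrt z/2)$ is a homeomorphism from
$\triangle^+$ onto a relatively closed quadrant of the open unit disc, and
\[
H(p,p')=\frac{1-a\cdot a'}{\sqrt{(1-|a|^2)(1-|a'|^2)}}.
\]
This is the hyperbolic cosine of the distance between $a$ and $a'$ in the Klein
model of the hyperbolic plane, which proves the first assertion. The first
inequality follows from \eqref{E-mono}, applied to $G_i(p)$ and $G_i(p')$. For
the second one, \eqref{E-E} gives
$H\ge(y+y')/(2\sqrt{yy'})=\cosh\big(\tfrac12\log(y/y')\big)$.
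\end{proof}

A point $p$ is \emph{recurrent} if $p_{n_k}\to p$ for some sequence
$n_k\to\infty$. The orbit of a recurrent point of $\Int$ stays in $\Int$,
because $\partial\triangle$ is closed and forward invariant. In particular it
avoids $x=2$.

\begin{lem}\label{L-contr}
Let $p\in\Int$, assume that $p_{n_k}\to p$ with $n_k\to\infty$, and let $w(k)$
be the itinerary of $p$ of length $n_k$. Then $G_{w(k)}\to p$ uniformly on
compact subsets of $\triangle^+$.
\end{lem}

\begin{proof}
The maps $G_{w(k)}$ are $1$-Lipschitz for $d$, so pointwise convergence is
enough. Fix $b\in\triangle^+$, put $C=\sup_kH(p_{n_k},b)<\infty$, and let
$p'\in\triangle$ be any accumulation point of $G_{w(k)}(b)$. We must show that
$p'=p$.

For $j<n_k$, the points $p_j$ and $T^j(G_{w(k)}(b))$ are the images of
$p_{n_k}$ and $b$ under the same composition of inverse branches. So they lie
on the same closed side of $x=2$ and, by Lemma~\ref{L-dist}, the second one
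belongs to the compact set $\{q\in\triangle^+:H(p_j,q)\le C\}$. Passing to the
limit we get, for all $j\ge0$,
\[
p'_j\in\triangle^+,\qquad (x_j-2)(x_j'-2)\ge0,\qquad H_j:=H(p_j,p_j')\le C.
\]
Since $x_jy_j=y_{j+1}$ and $x'_jy'_j=y'_{j+1}$ belong to $(0,4]$, equation
\eqref{E-mono} gives
\[
H_{j+1}-H_j\ge\tfrac12\Big(\sqrt{x_j}-\sqrt{x_j'}\Big)^2 .
\]
Thus $H_j$ is nondecreasing and bounded, and $x_j-x_j'\to0$. It follows that
$x'_{n_k}\to x_0>0$ and $x'_{n_k+1}\to x_1$, whence
$z'_{n_k}=x'_{n_k+1}/x'_{n_k}\to x_1/x_0=z_0$. Therefore $p'_{n_k}\to p$ and
$H_{n_k}\to1$. By monotonicity $H_0=1$, that is, $p'=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
(a) \emph{Necessity and uniqueness.} Let $p\in\Int$ be a fixed point of $T^n$
with itinerary $w$. From $y_n=y_0\,x_0\cdots x_{n-1}$ we get
$x_0\cdots x_{n-1}=1$. Let $p'\ne p$ be another fixed point of $T^n$ in
$\triangle$ with the same itinerary. We claim that
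\begin{equation}\label{E-claim}
x_0'\cdots x_{n-1}'<1 .
\end{equation}
We may assume that all the $x_j'$ are positive. Applying
Proposition~\ref{P-id} $n$ times and using $E(p_n,p_n')=E(p,p')$, we obtain
\[
\Big(1-\sqrt{x_0'\cdots x_{n-1}'}\Big)E(p,p')
=2\sum_{j=0}^{n-1}\Big(\sqrt{x_j}-\sqrt{x_j'}\Big)^2
\prod_{i=j+1}^{n-1}\sqrt{x_ix_i'} .
\]
If the right-hand side were zero, then $x_j=x_j'$ for all $j\ge0$ by
periodicity. This would give $z_0=x_1/x_0=z_0'$, and so $p=p'$. Hence the
right-hand side is positive. Since $E(p,p')>0$ by \eqref{E-E}, the claim
follows.

Taking $p'=(c_w,0)$ in \eqref{E-claim} we get $\Lambda_w<1$. A second interior
point $p'$ would satisfy $x_0'\cdots x_{n-1}'=1$, against \eqref{E-claim}. So
$p$ is unique.

\emph{Existence.} Assume that $\Lambda_w<1$. For $w=0\ldots0$ we take the fixed
point $(1,2)$. Otherwise we can suppose that $w_{n-1}=1$, because a cyclic shift
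of $w$ amounts to moving along the orbit and does not change $\Lambda_w$. Then
$G_w$ is continuous on the whole of $\triangle$, and
\[
G_w(p)=\big(\xi(p),\,y/\Pi(p)\big),
\]
where the continuous function $\Pi>0$ is the product of the first coordinates
of the $n$ successive preimages of $p$. Let $\eta(p)$ be the point of
$[0,4-\xi(p)]$ closest to $y+1-\Pi(p)$. By Brouwer's theorem, the continuous
map $(\xi,\eta):\triangle\to\triangle$ has a fixed point $p=(x,y)$.

If $y=0$, then $G_w(p)=p$. Thus $x=c_w<4$ and $\Pi(p)=\Lambda_w<1$, which gives
$\eta(p)>0$, a contradiction. Hence $y>0$. If $\Pi(p)>1$, then $\eta(p)<y$,
which is false. If $\Pi(p)<1$, then $\eta(p)=y$ forces $y=4-x$, and
$G_w(p)=(x,y/\Pi(p))$ would lie outside $\triangle$. Therefore $\Pi(p)=1$ and
$G_w(p)=p$. So $p$ is a fixed point of $T^n$ with itinerary $w$, and it is
interior because $y>0$.

\emph{Minimal period and counting.} Let $m$ divide $n$. By uniqueness,
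$T^m(p)=p$ if and only if $w$ is invariant under the cyclic shift by $m$
places, and the same holds for $c_w$. Finally, if $c_w=4\sin^2(\pi r)$ then
$f^j(c_w)=4\sin^2(2^j\pi r)$, which gives the formula for $N_n$.

\medskip

(b) For $p\in\Int$ and $v=(v_1,v_2)\in\R^2$, equation \eqref{E-H} gives
$H(p,p+\varepsilon v)=1+\varepsilon^2Q_p(v)+O(\varepsilon^3)$, where
\[
Q_p(v)=\frac1{8y}\Big(\frac{v_1^2}{x}+\frac{v_2^2}{y}+\frac{(v_1+v_2)^2}{z}\Big)
\]
is positive definite. When $x\neq2$, the terms of order $\varepsilon^2$ in
\eqref{E-mono} yield
\[
Q_{T(p)}\big(\mathrm DT(p)v\big)=Q_p(v)+\frac{v_1^2}{2x^2y}.
\]
If $v\ne0$ and $v_1=0$, the first component of $\mathrm DT(p)v$ is
$-xv_2\ne0$. So, along an interior orbit, $Q$ never decreases and it increases
strictly in any two consecutive steps. Hence, if $T^n(p)=p$ and
$A=\mathrm DT^n(p)$, then $Q_p(A^2v)>Q_p(v)$ for all $v\ne0$. By compactness of
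the unit circle, $A^{-2}$ is a strict contraction for the norm $\sqrt{Q_p}$,
and (b) follows.

\medskip

(c) This is Lemma~\ref{L-contr} with $n_k=kn$.
\end{proof}

\subsection{Determination of the $5$, $6$ and $7$-periodic orbits}

By Theorem~\ref{T-main}, for a given period it suffices to evaluate one product
of sines for each cycle of $f$. There are $6$, $9$ and $18$ cycles of minimal
periods $5$, $6$ and $7$. In the next table each one is represented by a point
$4\sin^2(k\pi/q)$, and $k$ is followed by the value of $\sqrt{\Lambda_w}$,
rounded to three significant digits.
\[
\begin{array}{|c|c|l|l|}
\hline
n&q&\Lambda_w<1&\Lambda_w\ge1\\
\hline
5&31&1\ (0.186)&3\ (3.30),\ 5\ (9.06)\\
 &33&1\ (0.147)&3\ (3.32),\ 5\ (6.78)\\
\hline
6&63&1\ (0.0175)&3\ (1),\ 5\ (4.30),\ 11\ (13.3)\\
 &65&1\ (0.0151),\ 3\ (0.970)&5\ (3.61),\ 7\ (4.12),\ 11\ (16.6)\\
\hline
7&127&1\ (0.000834),\ 3\ (0.148)&5\ (1.02),\ 7\ (1.15),\ 9\ (2.80),\ 11\ (7.91),\\
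 & & &13\ (8.56),\ 19\ (14.7),\ 21\ (27.9)\\
 &129&1\ (0.000763),\ 3\ (0.143),&7\ (1.32),\ 9\ (2.12),\ 11\ (8.67),\\
 & &5\ (0.923)&13\ (7.74),\ 19\ (16.0),\ 21\ (21.6)\\
\hline
\end{array}
\]
The value $1$ for $k/q=3/63=1/21$ is exact. Indeed, the residues $\pm2^j$,
$0\le j\le5$, are the twelve units modulo $21$, so $\Lambda_w=\Phi_{21}(1)=1$,
where $\Phi_{21}$ is the cyclotomic polynomial.

We recover the two $5$-periodic orbits of \cite{GM}, with itineraries $00011$
and $00001$, and its three $6$-periodic orbits, with itineraries $000011$,
$000001$ and $000111$. We also see that $\Int$ contains exactly five orbits of
minimal period $7$.

\section{Growth of the number of periodic orbits}\label{S-growth}

Theorem~\ref{T-main} reduces the growth of $N_n$ to a question about lacunary
products of sines. For a random argument, the Gaussian behavior of lacunary
sums is classical, see M.~Kac \cite{Kac}. We transfer it to the finite sets
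$\mathcal R_n$, and obtain that asymptotically one half of the itineraries are
realized. In particular $\liminf N_n/2^n>0$, which we also recall as a
conjecture of Mali\v{c}k\'y.

\begin{teo}\label{T-growth}
It holds that $\lim_{n\to\infty}N_n/2^n=1/2$. Consequently, the number of
orbits of $T$ of minimal period $n$ in $\Int$ is $(1+o(1))\,2^{n-1}/n$.
\end{teo}

We will use the central limit theorem for stationary martingale differences,
in the following standard form (\cite{Bi,Go}).

\begin{lem}\label{L-clt}
Let $\tau$ be an ergodic measure preserving map of a probability space
$(X,\mathcal B,m)$, and let $\chi\in L^2(m)$ satisfy
$\mathbb E(\chi\,|\,\tau^{-1}\mathcal B)=0$. Then
$n^{-1/2}\sum_{j=0}^{n-1}\chi\circ\tau^j$ converges in distribution to the
centered normal law with variance $\int\chi^2\,dm$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{T-growth}]
The tent map $\tau$ preserves the Lebesgue measure of $[0,1]$ and is ergodic.
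Set $\psi=\log h$, $S_n=\sum_{j=0}^{n-1}\psi\circ\tau^j$ and
\[
\chi(\theta):=2\psi(\theta)-\psi(\tau(\theta))
=\log\frac{h(\theta)}{4-h(\theta)}=\log\tan^2\frac{\pi\theta}{2}.
\]
The function $\chi$ is square integrable and not zero. Since
$\chi(1-\theta)=-\chi(\theta)$, Lemma~\ref{L-clt} applies to it. Moreover
$\sum_{j=0}^{n-1}\chi\circ\tau^j=S_n+\psi-\psi\circ\tau^n$ and $\psi\in L^1$.
Hence $S_n/\sqrt n$ converges in distribution to a nondegenerate centered
normal law.

Let $\theta^*$ be the fixed point of $\tau^n$ in the dyadic interval of length
$2^{-n}$ that contains $\theta$. It is well defined for almost every $\theta$,
and it is positive when $\theta>2^{-n}$. We claim that, for all $n$,
\begin{equation}\label{E-L1}
\int_{2^{-n}}^1\big|S_n(\theta)-S_n(\theta^*)\big|\,d\theta<7 .
\end{equation}
Fix $0\le j<n$ and put $\delta=2^{j-n}$. The points $\alpha=\tau^j(\theta)$ and
$\beta=\tau^j(\theta^*)$ lie in a common dyadic interval of length $\delta$.
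Write $\ell(t)=\log\max\{t,\delta\}$, so that
$\log t=\ell(t)-\log^+(\delta/t)$. Since
$0\le\psi'(t)=\pi\cot(\pi t/2)\le2/t$, we have
\[
\tfrac12|\psi(\alpha)-\psi(\beta)|\le|\log\alpha-\log\beta|
\le|\ell(\alpha)-\ell(\beta)|+\log^+\frac\delta\alpha+\log^+\frac\delta\beta .
\]
We bound the integrals of the last three terms. For $\theta$ uniform in
$[0,1]$, the point $\alpha$ is also uniform, and the oscillations of $\ell$ on
the dyadic intervals of length $\delta$ add up to $\log(1/\delta)$. So the
first integral is at most $\delta\log(1/\delta)$, and the second one is at most
$\int_0^\delta\log(\delta/t)\,dt=\delta$. For the third one, $\tau^j$ permutes
the positive fixed points of $\tau^n$, and the $k$-th of them is at least
$k2^{-n}$. Thus this integral is at most
$2^{-n}\sum_{k\ge1}\log^+(2^n\delta/k)\le\delta$. Summing over $j$, the
left-hand side of \eqref{E-L1} is at most
$2\sum_{m\ge1}2^{-m}(m\log2+2)=4\log2+4<7$, as claimed.

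By \eqref{E-L1}, $S_n(\theta^*)/\sqrt n$ has the same limit law as
$S_n(\theta)/\sqrt n$; the interval $[0,2^{-n}]$, where
$S_n(\theta^*)=-\infty$, is negligible. On the dyadic interval with itinerary
$w$ we have $S_n(\theta^*)=\log\Lambda_w$. So, by Theorem~\ref{T-main},
$N_n/2^n$ is the measure of $\{\theta:S_n(\theta^*)<0\}$, and it tends to
$1/2$. The second assertion follows because at most
$\sum_{m\le n/2}2^m<2^{n/2+1}$ of these $N_n$ points have minimal period
smaller than $n$.
\end{proof}

\section{On the density of the periodic orbits}\label{S-dense}

Sharkovski\u{\i}'s questions in \cite{S} include whether the periodic points are
dense in $\triangle$ and whether $T$ is transitive there. G.~\'Swirszcz
(\cite{Sw}) proved that the preimages of the side $y=0$ are dense, and
constructed an absolutely continuous $\sigma$-finite invariant measure. The
wandering points of the map in the plane are studied in \cite{BE}. More
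recently, F.~Nazarov proved that almost every point is recurrent for the map
$\zeta\mapsto\zeta^2+1-|\zeta|^2$ of the unit disc; his proof is presented by
S.~Pilatowsky-Cameo, S.~Choi and W.W.~Ho in \cite[Lemma~1]{PCH}. The map $T$ is
a factor of this one through $x=4(\mathrm{Im}\,\zeta)^2$,
$z=4(\mathrm{Re}\,\zeta)^2$, and these are the disc coordinates used in
Lemma~\ref{L-dist}.

We will work with the measure
\[
d\mu=\rho\,dx\,dy,\qquad \rho=\frac1{y\sqrt{xz}},
\]
on $\Int$. From $|\det\mathrm DT|=2x|x-2|$ we get
$(\rho\circ T)\,|\det\mathrm DT|=2\rho$. Hence, for all measurable
$A\subset\Int$ and $\varphi\ge0$,
\begin{equation}\label{E-L}
\int_{T^{-1}(A)}\varphi\,d\mu=\int_AL\varphi\,d\mu,\qquad\mbox{where}\quad
L\varphi=\frac{\varphi\circ G_0+\varphi\circ G_1}2 .
\end{equation}
In particular $\mu$ is invariant, and $L$ is its transfer operator. Recurrence
and Lemma~\ref{L-contr} together give the next result, which answers both
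questions affirmatively.

\begin{teo}\label{T-dense}
Let $U$ be a nonempty open subset of $\triangle$.
\begin{enumerate}[(a)]
\item For all sufficiently large $n$, the set $U$ contains a periodic point of
minimal period $n$.
\item Each compact set $K\subset\triangle^+$ is contained in $T^n(U)$ for all
sufficiently large $n$. In particular, $T$ is topologically mixing on
$\triangle$.
\item The measure $\mu$ is ergodic, and Lebesgue almost every point of
$\triangle$ has a dense orbit.
\end{enumerate}
\end{teo}

Recall that $T$ is \emph{conservative} if every measurable set $W$ whose
preimages $T^{-j}(W)$, $j\ge0$, are pairwise disjoint has measure zero. The
following lemma is essentially Nazarov's result, and we claim no novelty for
it. We prove it in the form that we need.

\begin{lem}\label{L-rec}
The map $T$ is conservative for $\mu$, and almost every point of $\Int$ is
recurrent.
\end{lem}

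\begin{proof}
Consider the positive functions $V=\log\frac{x+y}{y}$ and
$u=\log\frac{x+y}{x}$ on $\Int$. Since $\log(1+t)\le4t^{1/4}$, we have
$u\rho\le4x^{-3/4}y^{-3/4}z^{-1/2}$, and so $u\in L^1(\mu)$. From
$V-u=\log(x/y)$ we get $L(V-u)=\log(\xi_0\xi_1/y)=V$. Thus
\[
LV=V+Lu,\qquad L^nV=V+\sum_{j=1}^nL^ju .
\]

We claim that $\sum_{j\ge1}L^ju=\infty$ everywhere. Suppose that the series
converges at $q_0$, and define $q_{n+1}=G_{i_n}(q_n)$, where the
$i_n\in\{0,1\}$ are independent fair coin tosses. Then $V(q_n)$ is a positive
submartingale whose expectations $L^nV(q_0)$ are bounded. By Doob's theorem it
converges almost surely to a finite limit. On the other hand, almost surely
$i_n=i_{n+1}=i_{n+2}=1$ for infinitely many $n$. For such an $n$, the points
$q_{n+1},q_{n+2},q_{n+3}$ satisfy $2<x<x+y<4$, so the second coordinate of
$q_{n+3}$ is less than a quarter of that of $q_{n+1}$. Therefore
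$V(q_{n+3})-V(q_{n+1})>\log2$. This contradiction proves the claim.

If the sets $T^{-j}(W)$ are pairwise disjoint, \eqref{E-L} gives
$\int_W\sum_{j\ge1}L^ju\,d\mu\le\int u\,d\mu<\infty$, and so $\mu(W)=0$. Hence
$T$ is conservative. By Halmos' recurrence theorem (\cite[\S1.1]{Aa}), almost
every point of a measurable set returns to it infinitely often. Applying this
to a countable basis of open sets gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-dense}]
(a) and (b). By Lemma~\ref{L-rec} there is a recurrent point $p\in U\cap\Int$
different from $(1,2)$. Let $B\subset U\cap\Int$ be a closed $d$-ball centered
at $p$, so small that it is a topological disc and $(1,2)\notin B$. Let $K'$ be
a closed $d$-ball of $\triangle^+$ centered at $(1,2)$ that contains $B\cup K$.
Since $G_0$ fixes $(1,2)$, Lemma~\ref{L-dist} gives $G_0(K')\subset K'$. By
Lemma~\ref{L-contr} there is a word $w$, of some length $m$, such that
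$G_w(K')\subset B$. This word contains the symbol $1$, because
$(1,2)\notin B$.

For $n\ge2m$, let $\widetilde w$ be $w$ followed by $n-m$ zeros. Then
$G_{\widetilde w}(K')\subset B$. Applying $T^n$ we get
$K\subset K'\subset T^n(U)$, which proves (b).

Moreover $G_{\widetilde w}(B)\subset B$, so by Brouwer's theorem $B$ contains a
fixed point of $T^n$ with itinerary $\widetilde w$. If its minimal period were
smaller than $n$, then $\widetilde w$ would be a repetition of a block of
length at most $n/2\le n-m$. The last block consists of zeros, so
$\widetilde w$ would contain no $1$. This proves (a).

\medskip

(c) The measure $d\nu=y\,d\mu=dx\,dy/\sqrt{xz}$ is finite. Let $\mathcal I$ be
the $\sigma$-algebra of $T$-invariant sets. Since $T$ is conservative,
Hurewicz's ergodic theorem (\cite[Thm.~2.2.1]{Aa}) states that, for each
$\varphi\in L^1(\nu)$,
\[
R_n:=\frac{\sum_{j=1}^nL^j(y\varphi)}{\sum_{j=1}^nL^j(y)}\longrightarrow
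\mathbb E_\nu(\varphi\,|\,\mathcal I)\quad\mbox{almost everywhere.}
\]
Take $\varphi:\Int\to[1,2]$ Lipschitz for $d$. By Lemma~\ref{L-dist}, the
logarithms of $y$ and $y\varphi$ are $C$-Lipschitz for some $C$. The property
of having a $C$-Lipschitz logarithm is preserved by composition with $G_0$ and
$G_1$, and by linear combinations with positive coefficients. So all the
functions $\log R_n$ are $2C$-Lipschitz, and $1\le R_n\le2$. As they converge
on a dense set, the $R_n$ converge everywhere on $\Int$ to a continuous
function $R$.

We have $R\circ T=R$ almost everywhere. Hence $R\circ G_i=R$ almost
everywhere, and everywhere by continuity. Fix a recurrent point $p\in\Int$. By
Lemma~\ref{L-contr}, $R(b)=R(G_{w(k)}(b))\to R(p)$ for each $b\in\Int$, so $R$
is constant. The functions $\varphi$ considered span the bounded Lipschitz
functions, which are dense in $L^1(\nu)$. Therefore $\mathcal I$ is trivial,
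that is, $\mu$ is ergodic.

Finally, for a conservative ergodic map almost every orbit visits any given
set of positive measure (\cite[\S1.2]{Aa}). We apply this to a countable basis
of open sets, and use that $\mu$ is equivalent to the Lebesgue measure.
\end{proof}

\end{document}
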